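\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short cycle through five classical principles\\ over Heyting arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\HA}{\mathsf{HA}}
\newcommand{\DNE}[1]{#1\text{-}\mathbf{DNE}}
\newcommand{\DML}[1]{#1\text{-}\mathbf{DML}}
\newcommand{\LLPO}[1]{#1\text{-}\mathbf{LLPO}}
\newcommand{\CD}[1]{#1\text{-}\mathbf{CD}}
\newcommand{\COLL}[1]{#1\text{-}\mathbf{COLL^{cp}}}

\begin{document}
\maketitle

\begin{abstract}
Fujiwara and Kurahashi proved that five restricted classical principles coincide over Heyting arithmetic at every positive level of the arithmetical hierarchy: two forms of de Morgan's law, contrapositive collection, the constant domain axiom, and double negation elimination for disjunctions.
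We give a short, self-contained proof by one cycle of implications.
It needs neither the least number principle, nor closure of $\Pi_k$ under bounded existential quantification, nor any earlier theorem on the hierarchy of classical principles.
\end{abstract}

\section{Introduction}

Restricting a law of classical logic to formulas of a given quantifier complexity yields a theory between Heyting arithmetic $\HA$ and Peano arithmetic.
Akama, Berardi, Hayashi and Kohlenbach \cite{ABHK} arranged such theories in a hierarchy.
One of its vertices is occupied both by $\DNE{(\Pi_k\lor\Pi_k)}$ and by the omniscience principle $\LLPO{\Sigma_k}$, written here as $\DML{\Sigma_k}^\bot$.
Berardi and Steila \cite{BS14} related this vertex to de Morgan's law, and Fujiwara and Kawai \cite{FuKa} connected the case $k=1$ with the constant domain axiom and with collection.
The main theorem of Fujiwara and Kurahashi \cite[Corollary 7.6]{FK} extends these results: for every $k\geq1$, the principles
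\begin{gather*}
\DML{\Sigma_k}+\DNE{\Sigma_{k-1}},\qquad \DML{\Sigma_k}^\bot,\qquad \COLL{\Pi_k},\\
\CD{(\Pi_k,\Pi_k)},\qquad \DNE{(\Pi_k\lor\Pi_k)}
\end{gather*}
all have the same consequences over $\HA$.

Theirs is the only earlier proof of the full theorem that we know, and most of its work concerns $\COLL{\Pi_k}$.
They derive this principle by induction on $k$, simultaneously with the closure of $\Pi_k$ under bounded existential quantification \cite[Proposition 5.16]{FK}.
The converse \cite[Proposition 5.22]{FK} is another induction on $k$.
It uses that closure property, results of \cite{ABHK}, and a derivation of $\DML{\Pi_k}$ based on the least number principle.

We prove that each principle in the list implies the next, and that the last implies the first (Corollary \ref{cor:main}).
Two choices make the steps involving collection direct.
To derive collection, we work with a \emph{list} of counterexamples instead of a \emph{bound} on them.
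The existence of such a list is a $\Sigma_k$ statement already in $\HA$, so nothing has to be proved at lower levels first.
To use collection, we aim at the constant domain axiom instead of de Morgan's law.
An instance of that axiom follows from a single instance of collection, with no decidability assumption on the formulas involved.
The devices themselves, sequence coding and definition by cases, are standard.
We indicate the sources of borrowed arguments where they occur.

Section \ref{sec:pre} fixes notation.
Sections \ref{sec:dual}--\ref{sec:DNE} prove the five implications in order, and Section \ref{sec:sum} compares the result with the original proof.

\section{Preliminaries}\label{sec:pre}

Our definitions are those of \cite{FK}, whose statements we number as in its arXiv version.
The language of $\HA$ has a symbol for each primitive recursive function.
Both $\Sigma_0$ and $\Pi_0$ consist of the quantifier-free formulas.
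The class $\Sigma_{j+1}$ consists of the formulas $\exists\bar x\,\varphi$ with $\varphi\in\Pi_j$, and $\Pi_{j+1}$ of the formulas $\forall\bar x\,\varphi$ with $\varphi\in\Sigma_j$, where $\bar x$ is a nonempty list of variables.
By adding vacuous quantifiers, a $\Sigma_j$ formula can be rewritten as a $\Sigma_i$ formula and as a $\Pi_i$ formula for any $i>j$.
Formulas may have undisplayed parameters, and we rename bound variables to avoid clashes.
From now on, $k\geq1$ is fixed.

\begin{defn}[cf.~\cite{ABHK}]
The \emph{dual} $\varphi^\bot$ of a prenex formula $\varphi$ is obtained by interchanging $\forall$ and $\exists$ in the prefix and negating the quantifier-free matrix.
\end{defn}

\begin{defn}
For sets $\Gamma,\Theta$ of formulas, we consider these schemes:
\[
\begin{array}{ll}
\DNE{\Gamma} & \neg\neg\varphi\to\varphi\\[2pt]
\DML{\Gamma} & \neg(\varphi\land\psi)\to\neg\varphi\lor\neg\psi\\[2pt]
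\DML{\Gamma}^\bot & \neg(\varphi\land\psi)\to\varphi^\bot\lor\psi^\bot\\[2pt]
\COLL{\Gamma} & \forall w\,\exists y<x\,\forall z<w\,\varphi(y,z)\to\exists y<x\,\forall z\,\varphi(y,z)\\[2pt]
\CD{(\Gamma,\Theta)} & \forall x(\varphi\lor\theta(x))\to\varphi\lor\forall x\,\theta(x).
\end{array}
\]
Here $\varphi,\psi\in\Gamma$ and $\theta\in\Theta$.
The formulas in the third scheme are prenex.
The variable $w$ is not free in $\varphi$ in the fourth, and $x$ is not free in $\varphi$ in the fifth.
We write $\Pi_k\lor\Pi_k$ for the set of disjunctions of two $\Pi_k$ formulas.
Adding a scheme to $\HA$ means adding the universal closures of its instances.
\end{defn}

We take for granted only the following elementary arithmetic (see \cite[Chapter I]{Tro}).

\begin{fact}\label{fact:arith}\leavevmode
\begin{enumerate}
\item If $\varphi$ is quantifier-free, then $\HA\vdash\varphi\lor\neg\varphi$, and $\forall y<u\,\varphi$ is $\HA$-equivalent to a quantifier-free formula.
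\item There is a primitive recursive function $(s)_y$, the $y$-th entry of the list $s$, such that $\HA$ proves $(s)_y\leq s$ and
\[
\forall s\,\forall u\,\forall z\,\exists s'\,\bigl((s')_u=z\land\forall y<u\ (s')_y=(s)_y\bigr).
\]
\end{enumerate}
\end{fact}

For clause 2, one may take the exponent of the $y$-th prime in $s$, with $(0)_y=0$.
Next we record three syntactic observations.

\begin{prop}\label{prop:syntax}\leavevmode
\begin{enumerate}
\item Taking duals sends $\Sigma_j$ into $\Pi_j$ and $\Pi_j$ into $\Sigma_j$. For prenex $\varphi$, $\HA$ proves $\varphi^{\bot\bot}\leftrightarrow\varphi$ and $\varphi^\bot\to\neg\varphi$.
\item If $\varphi\in\Pi_j$, then $\forall y<u\,\varphi$ is $\HA$-equivalent to a $\Pi_j$ formula.
\item For $\varphi,\psi\in\Pi_k$ and a fresh variable $y$, there is $\theta(y)\in\Pi_k$ such that $\HA$ proves $\theta(0)\leftrightarrow\varphi$ and $\theta(1)\leftrightarrow\psi$.
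\end{enumerate}
\end{prop}
\begin{proof}
1. The first assertion holds by definition.
Dualizing twice only doubly negates the matrix, which is decidable.
For $\varphi^\bot\to\neg\varphi$, move the negation outwards using $\exists x\neg\rho\to\neg\forall x\rho$ and $\forall x\neg\rho\to\neg\exists x\rho$.

2. For $j=0$, this is Fact \ref{fact:arith}.(1).
Otherwise write $\varphi\equiv Q\varphi_0$, with prefix $Q$ and matrix $\varphi_0$, and take $\forall y\,Q(y<u\to\varphi_0)$.
The equivalence follows by cases on whether $y<u$.

3. Add vacuous quantifiers within blocks and rename bound variables, so that $\varphi$ and $\psi$ become $Q\varphi_0$ and $Q\psi_0$ with the same prefix.
Take $\theta(y):\equiv Q\bigl((y=0\to\varphi_0)\land(y\neq0\to\psi_0)\bigr)$.
\end{proof}

We use clause 1 without further mention.

\section{Duals and negations}\label{sec:dual}

The two forms of de Morgan's law differ only in whether they use negations or duals.
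The following known proposition (cf.~\cite[Lemma 4.7]{FKprenex} and \cite[Proposition 3.7]{FK}) removes the difference.

\begin{prop}\label{prop:dual}
If $j\leq k$ and $\varphi\in\Sigma_j$, then $\HA+\DNE{\Sigma_{k-1}}\vdash\neg\varphi\leftrightarrow\varphi^\bot$.
\end{prop}
\begin{proof}
We use induction on $j$, the case $j=0$ being the definition of $\varphi^\bot$.
Let $\varphi\equiv\exists\bar x\,\beta$ with $\beta\in\Pi_j$ and $j<k$.
The induction hypothesis for $\beta^\bot\in\Sigma_j$ gives $\beta\leftrightarrow\neg\beta^\bot$.
Hence $\neg\beta\leftrightarrow\neg\neg\beta^\bot\leftrightarrow\beta^\bot$ by $\DNE{\Sigma_{k-1}}$, and so $\neg\varphi\leftrightarrow\forall\bar x\,\neg\beta\leftrightarrow\forall\bar x\,\beta^\bot$.
\end{proof}

\begin{cor}\label{cor:dual}
$\HA+\DML{\Sigma_k}+\DNE{\Sigma_{k-1}}\vdash\DML{\Sigma_k}^\bot$.
\end{cor}

\section{The collection principle}\label{sec:COLL}

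The premise of $\COLL{\Pi_k}$ rules out a list containing a counterexample to $\forall z\,\varphi(y,z)$ for every $y<x$.
We apply de Morgan's law once for each position in the list.
An induction of this shape appears in \cite[Lemma 4.4]{FuKa} and \cite[Proposition 5.16]{FK}; the simplification lies in applying it to the formula $\tau$ below.

\begin{prop}\label{prop:coll}
$\HA+\DML{\Sigma_k}^\bot\vdash\COLL{\Pi_k}$.
\end{prop}
\begin{proof}
Let $\varphi(y,z)\equiv\forall\bar v\,\alpha(y,z,\bar v)$ with $\alpha\in\Sigma_{k-1}$.
Take fresh variables $u,s,\bar t$, with $\bar t$ of the same length as $\bar v$, and put
\begin{align*}
\sigma(y)&:\equiv\exists z\,\exists\bar v\ \alpha^\bot(y,z,\bar v),\\
\tau(u)&:\equiv\exists s\,\exists\bar t\ \forall y<u\ \alpha^\bot\bigl(y,(s)_y,(\bar t)_y\bigr),
\end{align*}
where $(\bar t)_y$ is taken componentwise.
Then $\sigma(y)$ is $\Sigma_k$, and $\sigma^\bot(y)$ is $\HA$-equivalent to $\forall z\,\varphi(y,z)$.
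Since $\alpha^\bot\in\Pi_{k-1}$, Proposition \ref{prop:syntax}.(2) gives a $\Sigma_k$ formula $\tau_1(u)$ that is $\HA$-equivalent to $\tau(u)$.

Working in $\HA+\DML{\Sigma_k}^\bot$, we prove
\begin{equation}\label{eq:search}
\neg\tau(u)\to\exists y<u\,\forall z\,\varphi(y,z)
\end{equation}
by induction on $u$.
The case $u=0$ holds because $\tau(0)$ does.
For the step, assume $\neg\tau(u+1)$.
Extending the lists by Fact \ref{fact:arith}.(2) shows that $\tau(u)\land\sigma(u)\to\tau(u+1)$.
Thus $\neg(\tau_1(u)\land\sigma(u))$, and $\DML{\Sigma_k}^\bot$ yields $\tau_1^\bot(u)\lor\sigma^\bot(u)$.
In the first case $\neg\tau(u)$ holds, and the induction hypothesis supplies $y$.
In the second case take $y=u$.

Now assume $\forall w\,\exists y<x\,\forall z<w\,\varphi(y,z)$.
By \eqref{eq:search}, it suffices to refute $\tau(x)$.
Suppose that $s,\bar t$ witness $\tau(x)$.
The assumption for $w=s+1$ gives $y<x$ with $\forall z\leq s\,\varphi(y,z)$.
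Since $(s)_y\leq s$, we obtain $\alpha(y,(s)_y,(\bar t)_y)$, contradicting the choice of $s,\bar t$.
\end{proof}

\begin{remark}
For any $\Sigma_k$ formula $\exists\bar z\,\beta(y,\bar z)$ with $\beta\in\Pi_{k-1}$, extending lists also proves the familiar finite choice equivalence
\[
\forall y<u\,\exists\bar z\,\beta(y,\bar z)\leftrightarrow\exists\bar s\,\forall y<u\,\beta(y,(\bar s)_y)
\]
in $\HA$, by induction on $u$.
So $\Sigma_k$ is closed under bounded universal quantification without the classical axioms assumed in \cite[Corollary 5.18.(2)]{FK}.
\end{remark}

\section{The constant domain axiom}\label{sec:CD}

With the bound $x=2$, collection chooses between two alternatives.
Ferreira and Oliva observed that contrapositive collection for bounded formulas yields a form of $\mathbf{LLPO}$ (\cite{FO}; see also \cite[Section 9]{FO25}).
The next proposition is an analogue for $\Pi_k$ formulas, which need not be decidable.

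\begin{prop}\label{prop:cd}
$\HA+\COLL{\Pi_k}\vdash\CD{(\Pi_k,\Pi_k)}$.
\end{prop}
\begin{proof}
Let $\varphi,\psi(z)\in\Pi_k$, with $z$ not free in $\varphi$, and assume $\forall z(\varphi\lor\psi(z))$.
Induction on $w$, using $\varphi\lor\psi(w)$ at the step, gives
\[
\forall w\,\bigl(\varphi\lor\forall z<w\,\psi(z)\bigr).
\]
By Proposition \ref{prop:syntax}.(3), choose $\theta(y,z)\in\Pi_k$ with $\theta(0,z)\leftrightarrow\varphi$ and $\theta(1,z)\leftrightarrow\psi(z)$.
Then $\forall w\,\exists y<2\,\forall z<w\,\theta(y,z)$.
Collection yields $\exists y<2\,\forall z\,\theta(y,z)$, that is, $\varphi\lor\forall z\,\psi(z)$.
\end{proof}

\section{The double negation elimination}\label{sec:DNE}

Two implications remain.
The first begins with the usual derivation of excluded middle from the constant domain axiom (cf.~\cite[1.11.3]{Tro}, and \cite[Proposition 7.4]{FK} for the restricted version).
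It ends by deriving $\mathbf{LLPO}$ in the form used in \cite[Section 2]{BS17}.

\begin{prop}\label{prop:dne}
$\HA+\CD{(\Pi_k,\Pi_k)}\vdash\DNE{(\Pi_k\lor\Pi_k)}$.
\end{prop}
\begin{proof}
Since $\Pi_k$ is closed under universal quantification, the constant domain axiom can be iterated to move a whole block $\forall\bar x$.
By vacuous quantification, either disjunct may also be $\Sigma_j$ with $j<k$.

We first prove $\alpha\lor\alpha^\bot$ for all $\alpha\in\Sigma_j$ with $j<k$, by induction on $j$.
The case $j=0$ is Fact \ref{fact:arith}.(1).
Let $\alpha\equiv\exists\bar x\,\beta$ with $\beta\in\Pi_j$ and $j+1<k$.
The induction hypothesis for $\beta^\bot$ gives $\beta\lor\beta^\bot$, and hence $\forall\bar x(\alpha\lor\beta^\bot)$.
The constant domain axiom turns this into $\alpha\lor\alpha^\bot$.
In particular, all $\Sigma_{k-1}$ formulas are decidable.

Now assume $\neg\neg(\forall\bar x\,\alpha\lor\forall\bar y\,\beta)$, where $\alpha,\beta\in\Sigma_{k-1}$ and the disjoint lists $\bar x$ and $\bar y$ do not occur in $\beta$ and $\alpha$, respectively.
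For all $\bar x,\bar y$ we have $\neg\neg(\alpha\lor\beta)$, and hence $\alpha\lor\beta$ by decidability.
The constant domain axiom gives first $\forall\bar x(\alpha\lor\forall\bar y\,\beta)$ and then $\forall\bar x\,\alpha\lor\forall\bar y\,\beta$.
\end{proof}

For the last implication we read de Morgan's law as a double negation elimination, following \cite[Section 6]{FK}.

\begin{prop}\label{prop:dml}
$\HA+\DNE{(\Pi_k\lor\Pi_k)}\vdash\DML{\Sigma_k}+\DNE{\Sigma_{k-1}}$.
\end{prop}
\begin{proof}
A $\Sigma_{k-1}$ formula $\alpha$ is equivalent to $\forall v\,\alpha\lor\forall v\,\alpha$ with $v$ fresh, so $\DNE{\Sigma_{k-1}}$ follows.
Let $\varphi,\psi\in\Sigma_k$.
Intuitionistic logic proves
\[
\neg(\varphi\land\psi)\to\neg\neg(\neg\varphi\lor\neg\psi).
\]
By Proposition \ref{prop:dual}, $\neg\varphi\lor\neg\psi$ is equivalent to $\varphi^\bot\lor\psi^\bot\in\Pi_k\lor\Pi_k$.
The double negation can therefore be removed.
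\end{proof}

This closes the cycle, and we recover the theorem of Fujiwara and Kurahashi.

\begin{cor}\label{cor:main}
Let $k\geq1$. Over $\HA$, each of the following proves all the others:
\begin{enumerate}
\item $\DML{\Sigma_k}+\DNE{\Sigma_{k-1}}$.
\item $\DML{\Sigma_k}^\bot$.
\item $\COLL{\Pi_k}$.
\item $\CD{(\Pi_k,\Pi_k)}$.
\item $\DNE{(\Pi_k\lor\Pi_k)}$.
\end{enumerate}
\end{cor}
\begin{proof}
The implications $1\Rightarrow2\Rightarrow3\Rightarrow4\Rightarrow5\Rightarrow1$ are, in order, Corollary \ref{cor:dual} and Propositions \ref{prop:coll}, \ref{prop:cd}, \ref{prop:dne} and \ref{prop:dml}.
\end{proof}

\section{Summary}\label{sec:sum}

Table \ref{table:compare} shows what becomes of the main ingredients of the original proof.
The gain comes from Propositions \ref{prop:coll} and \ref{prop:cd}.
Each is proved at the fixed level $k$ by one induction inside arithmetic, and neither depends on the other or on a classical principle of lower level.
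The other three implications are compact versions of known arguments, and use no arithmetic beyond the decidability of quantifier-free formulas.

\begin{table}[ht]
\centering
\begin{tabular}{|p{0.60\textwidth}|p{0.29\textwidth}|}
\hline
Ingredient of the proof in \cite{FK} & In the present proof\\
\hline\hline
Ordinary collection, and reduction of $\COLL{\Pi_k}$ to $\COLL{\Sigma_{k-1}}$ (Propositions 5.13, 5.15) & Not used\\
\hline
Simultaneous induction on $k$ deriving collection (Proposition 5.16) & Replaced by Proposition \ref{prop:coll}\\
\hline
Closure of $\Pi_k$ under bounded $\exists$ (Corollary 5.18) & Not used\\
\hline
The least number principle (Theorem 5.20) & Not used\\
\hline
Derivation of $\DML{\Pi_k}$ (Proposition 5.21) & Not used\\
\hline
Induction on $k$ deriving de Morgan's law from collection (Proposition 5.22) & Replaced by Proposition \ref{prop:cd}\\
\hline
Implications quoted from \cite{ABHK} (Fact 2.3) & Not used\\
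\hline
\end{tabular}
\caption{Comparison with the original proof}\label{table:compare}
\end{table}

\begin{thebibliography}{9}

\bibitem{ABHK}
Y.~Akama, S.~Berardi, S.~Hayashi and U.~Kohlenbach.
An arithmetical hierarchy of the law of excluded middle and related principles.
In \emph{Proceedings of LICS 2004}, pages 192--201. IEEE, 2004.

\bibitem{BS14}
S.~Berardi and S.~Steila.
Ramsey theorem for pairs as a classical principle in intuitionistic arithmetic.
In \emph{TYPES 2013}, LIPIcs 26, pages 64--83, 2014.

\bibitem{BS17}
S.~Berardi and S.~Steila.
Ramsey's theorem for pairs and $k$ colors as a sub-classical principle of arithmetic.
\emph{Journal of Symbolic Logic}, 82(2):737--753, 2017. arXiv:1601.01891.

\bibitem{FO}
F.~Ferreira and P.~Oliva.
Bounded functional interpretation.
\emph{Annals of Pure and Applied Logic}, 135:73--112, 2005.

\bibitem{FO25}
F.~Ferreira and P.~Oliva.
The uniform functional interpretation with informative types.
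arXiv:2508.12781, 2025.

\bibitem{FuKa}
M.~Fujiwara and T.~Kawai.
A logical characterization of the continuous bar induction.
In \emph{Knowledge, Proof and Dynamics}. Springer, 2020.
Results cited as reported in \cite{FK}.

\bibitem{FKprenex}
M.~Fujiwara and T.~Kurahashi.
Prenex normal form theorems in semi-classical arithmetic.
\emph{Journal of Symbolic Logic}, 86(3):1124--1153, 2021.

\bibitem{FK}
M.~Fujiwara and T.~Kurahashi.
Refining the arithmetical hierarchy of classical principles.
\emph{Mathematical Logic Quarterly}, 68(3):318--345, 2022. arXiv:2010.11527.

\bibitem{Tro}
A.~S.~Troelstra, editor.
\emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}.
Lecture Notes in Mathematics 344. Springer, 1973.

\end{thebibliography}

\end{document}
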